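\documentclass[10pt, twoside]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\Var}{\mathcal V}
\newcommand{\Varsep}{{\mathcal V}_{\operatorname{sep}}}
\newcommand{\gammasep}{{\gamma}_{\operatorname{sep}}}
\newcommand{\upto}{,\ldots ,}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Cech}{\check{C}}
\DeclareMathOperator{\cid}{cid}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\characteristic}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{ThmPolynomial}}
\newtheorem*{thmB}{Theorem \ref{ThmSmall}}
\newtheorem*{thmC}{Theorem \ref{ThmCI}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
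\numberwithin{equation}{section}

\begin{document}

\title{Separating Invariants and Reflections: Direct Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group act on an affine variety. Reimers showed that a small separating set, or a separating algebra close to a complete intersection, forces the group to be generated by elements with large fixed loci. His three main theorems rest on the connectedness theorems of Hartshorne and Grothendieck and on the purity theorem of Cutkosky.

We prove all three, in every characteristic, without quoting a connectedness or purity theorem. The two results on the size of a separating set come from extending one idempotent function, which takes only Noether normalization and the lifting of idempotents. The result on complete intersections comes from computing one length in two ways under the Frobenius map.
\end{abstract}

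\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field, and let $G$ be a finite group acting by automorphisms on an affine variety $X$ of dimension $n$ over $K$. Varieties are reduced but may be reducible. The invariant ring $K[X]^G$ distinguishes the orbits of $G$, and a subset of $K[X]^G$ that still does so is called \emph{separating}. We write $\gammasep$ for the least size of such a subset. An element $\sigma \in G$ is a \emph{$k$-reflection} if its fixed locus $X^\sigma$ has codimension at most $k$, and a \emph{reflection} if this holds for $k=1$.

For a linear action, a polynomial invariant ring requires $G$ to be generated by reflections (Serre \cite{Serre}), and a complete intersection requires $G$ to be generated by $2$-reflections (Kac and Watanabe \cite{KW}, and independently Gordeev). Dufresne \cite{Dufresne} carried these results over to separating algebras, and Dufresne and Jeffries \cite{DJ} related $\gammasep$ to $k$-reflections. Reimers \cite{Reimers} then removed the assumption of linearity in three theorems. This paper gives simpler proofs of them. The first is \cite[Theorem 2.4]{Reimers}.

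\begin{thmA}
Let $X$ be connected and Cohen-Macaulay, and let $G$ be generated by elements with a fixed point. If $\gammasep = n$, then reflections generate $G$.
\end{thmA}

The second is \cite[Theorem 4.5]{Reimers}, where $X$ is assumed normal. Our argument also covers Cohen-Macaulay varieties, so that it contains the first theorem as a special case.

\begin{thmB}
Let $X$ be connected and either normal or Cohen-Macaulay, and let $G$ be generated by elements with a fixed point. If $\gammasep = n+k-1$ with $k \geq 1$, then $k$-reflections generate $G$.
\end{thmB}

Both proofs follow one plan. Let $H$ be the subgroup generated by the $k$-reflections. Outside a small subset of the graph of the action, the rule ``$(x,\sigma x) \mapsto 1$ if $\sigma \in H$, and $0$ otherwise'' defines a locally constant function. We show that it extends to the whole graph. Evaluating it at a fixed point of $\sigma$ then gives $\sigma \in H$.

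Working on this graph is Dufresne's idea \cite{Dufresne}. For Theorem~\ref{ThmPolynomial} the extension takes a few lines, and its mechanism is the one behind Hartshorne's connectedness theorem \cite{Hartshorne}. What disappears is the study of chains of components and of the Cohen-Macaulay defect in \cite{Reimers, Reimers13}.

For Theorem~\ref{ThmSmall}, the proof in \cite{Reimers} passes to completions by Zariski's theorem on analytic irreducibility, applies Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, and descends again. The short proof of connectedness due to Brodmann and Rung (see \cite[Section 3]{HH}) in turn needs local cohomology and the Hartshorne-Lichtenbaum theorem. We use none of these. A Rees algebra replaces all the equations by a single one. After a Noether normalization, the extension then comes down to the fact that a rational function on affine space without poles is a polynomial. The ingredients have precedents. Lifting idempotents along a hypersurface goes back to Grothendieck \cite{SGA2}, and the Rees algebra is the usual deformation to the normal cone. Hochster and Huneke \cite[Remark 3.11]{HH} pointed out that an elementary proof of connectedness would follow from the case of one equation.

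\vspace{0.2cm}

For the third theorem, let $\cid(A)$ denote the \emph{complete intersection defect} of an $n$-dimensional affine algebra $A$. This is the least $l \geq 0$ such that, for some $m$, the algebra $A$ has a presentation with $m$ generators and $m-n+l$ relations. We call $A$ a \emph{complete intersection in codimension $c$} if $A_\p$ is a complete intersection for every prime $\p$ of height at most $c$.

\begin{thmC}
Let $X$ be normal and connected, and let $G$ be generated by elements with a fixed point. Let $A \subseteq K[X]^G$ be a finitely generated separating algebra over which $K[X]^G$ is finite, and put $l = \cid(A)$.
\begin{enumerate}
\item[(a)] The $(l+2)$-reflections generate $G$.
\item[(b)] If $A$ is a complete intersection in codimension $l+2$, then the $2$-reflections generate $G$.
\end{enumerate}
\end{thmC}

Part (b) is \cite[Theorem 3.13]{Reimers}, which has the stronger hypothesis $X^G \neq \emptyset$. Part (a) is a by-product; for the invariant ring of a complex representation it is \cite[Theorem B]{KW}. The proof in \cite{Reimers} transports simple connectedness through several completions and obtains it from Cutkosky's extension \cite{Cutkosky} of Grothendieck's purity theorem. We replace all of this by a count. In characteristic $p$, a certain length $\lambda$ satisfies $p^d \lambda \leq p^r \lambda$, where $r$ is the number of equations and $d>r$ is the ambient dimension. Hence $\lambda=0$, and the theorem follows quickly. Here the main cited tools are local duality and reduction modulo $p$. The Frobenius functor is that of Peskine and Szpiro \cite{PS}. Frobenius was applied to purity over regular rings by Kunz \cite{Kunz}, and Bhatt and de Jong \cite{BdJ} proved a local Lefschetz theorem by way of characteristic $p$.

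\vspace{0.2cm}

Section~\ref{SecVariety} introduces the idempotent. Theorem~\ref{ThmPolynomial} is proved in Section~\ref{SecPolynomial} and Theorem~\ref{ThmSmall} in Section~\ref{SecSmall}. Section~\ref{SecCI} proves Theorem~\ref{ThmCI} and does not depend on the two sections before it.

\section{An Idempotent on the Separating Variety}\label{SecVariety}

We put $\dim \emptyset = -\infty$. An \emph{idempotent} on a scheme is a locally constant function with values in $\{0,1\}$, or equivalently an idempotent section of the structure sheaf. The following textbook facts will be used freely (see \cite[Chapters 11 and 18]{Eisenbud} and \cite[5.10, 6.5, 6.7]{EGA}).

A connected variety that is normal or Cohen-Macaulay is equidimensional, and each of these two properties passes to products of varieties. On a Noetherian scheme that is normal or Cohen-Macaulay, a regular function defined outside a closed set of codimension at least $2$ extends uniquely. We refer to this as \emph{Hartogs' principle}.

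The \emph{separating variety} is the union of the graphs of the group elements,
\[ \Varsep := \{ (x,\sigma x) \mid x \in X,\ \sigma \in G \} \subseteq X \times X. \]
For $f \in K[X]$ put $(\delta f)(x,y) := f(x)-f(y)$. Invariants $f_1 \upto f_r$ are separating exactly when $\Varsep$ is the zero set of $\delta f_1 \upto \delta f_r$.

For a normal subgroup $H$ of $G$ consider the closed sets
\[ Z_H := \bigcup_{\sigma \notin H} X^\sigma, \qquad
\widetilde Z_H := \{ (x,\sigma x) \mid x \in Z_H,\ \sigma \in G\}. \]
They have the same dimension, and $Z_H$ is $G$-stable. If $G$ is generated by elements with a fixed point, then $Z_H = \emptyset$ implies $H=G$. The $k$-reflections are permuted by conjugation, so they generate a normal subgroup $H$. For this subgroup and equidimensional $X$ we have
\begin{equation}\label{EqDim}
\dim \widetilde Z_H = \dim Z_H \leq n-k-1 .
\end{equation}

\begin{lem}\label{LemIdempotent}
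Let $H$ be a normal subgroup of $G$ with $X \setminus Z_H$ dense in $X$. If every idempotent on $\Varsep \setminus \widetilde Z_H$ extends to an idempotent on $\Varsep$, then $Z_H = \emptyset$.
\end{lem}

\begin{proof}
Let $\chi$ be the characteristic function of $H$ in $G$. For $x \notin Z_H$ the stabilizer of $x$ lies in $H$, so
\begin{equation}\label{EqIdempotent}
e(x,\sigma x) := \chi(\sigma)
\end{equation}
is a well-defined function on $\Varsep \setminus \widetilde Z_H$. Both level sets are cut out by finite unions of graphs, so they are closed, and $e$ is an idempotent. Extend it to $\Varsep$. By density, (\ref{EqIdempotent}) now holds for all $x \in X$. If $\sigma x = x$, then $\chi(\sigma) = e(x,x) = \chi(1) = 1$, that is, $\sigma \in H$.
\end{proof}

\section{Separating Sets of Size $n$}\label{SecPolynomial}

With only $n$ separating invariants, Hartogs' principle applies to the separating variety itself.

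\begin{thm}\label{ThmPolynomial}
Let $X$ be connected and Cohen-Macaulay, and let $G$ be generated by elements with a fixed point. If $\gammasep = n$, then reflections generate $G$.
\end{thm}

\begin{proof}
Let $f_1 \upto f_n$ be separating, and let $H$ be generated by the reflections. The $n$ functions $\delta f_i$ define a subscheme of the Cohen-Macaulay variety $X \times X$ with support $\Varsep$, hence of pure codimension $n$. This subscheme is therefore Cohen-Macaulay \cite[Proposition 18.13]{Eisenbud}. By (\ref{EqDim}) the set $\widetilde Z_H$ has codimension at least $2$ in it, so idempotents extend across $\widetilde Z_H$ by Hartogs' principle. Lemma~\ref{LemIdempotent} gives $Z_H = \emptyset$, and so $H = G$.
\end{proof}

The application to multiplicative invariants in \cite[Theorem 2.8]{Reimers} is a direct consequence of this theorem.

\section{Separating Sets of Arbitrary Size}\label{SecSmall}

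In general the $\delta f_i$ do not form a regular sequence, and $X$ need not be Cohen-Macaulay. We will extend idempotents on zero sets anyway, starting with a single equation.

\begin{lem}\label{LemHypersurface}
Let $W$ be an affine variety of pure dimension $d+1$ on which Hartogs' principle holds, and let $t \in S := K[W]$ be a non-zero-divisor. If $Z \subseteq \Var(t)$ is closed with $\dim Z \leq d-2$, then every idempotent $e$ on $\Var(t) \setminus Z$ extends to an idempotent on $\Var(t)$.
\end{lem}

\begin{proof}
We may assume $Z \neq \emptyset$. First we make $t$ a coordinate. Choose a Noether normalization $K[x_0 \upto x_d] \subseteq S$ with $x_0 \in tS$ \cite[Theorem 13.3]{Eisenbud}. Put $P := K[x_1 \upto x_d]$ and $u := t + x_0^N$ with $N \geq 2$ large. Substituting $t = u - x_0^N$ into an integral equation for $t$ over $P[x_0]$ gives an integral equation for $x_0$ over $P[u]$. So $S$ is finite over $P[u]$. Moreover $u = t(1+th)$ with $h \in S$, so $\Var(u)$ is the disjoint union of $\Var(t)$ and $\Var(1+th)$. We extend $e$ by zero on the second part and replace $t$ by $u$. Thus $S$ is finite over the polynomial ring $P[t]$.

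As $W$ is equidimensional, $S$ is torsion-free over $P[t]$. By Hartogs' principle, $S$ is the intersection of its localizations $S_\q$ at the primes $\q \subseteq P[t]$ of height one. Each $S_\q$ is free over $P[t]_\q$, so $S$ equals its double dual. Dualizing a finite presentation of the dual of $S$, we can write
\[ S = \ker\bigl(\alpha : P[t]^a \to P[t]^b\bigr) \]
with a matrix $\alpha$. For a localization $\Lambda$ of $P$ consider the ring
\[ S_\Lambda := S \otimes_{P[t]} \Lambda[[t]] = \ker\bigl(\alpha : \Lambda[[t]]^a \to \Lambda[[t]]^b\bigr), \]
where the equality holds since $\Lambda[[t]]$ is flat over $P[t]$. All these rings are subrings of $S_{\Quot(P)}$. Let $\p$ run through the primes of $P$ of height at most one. Then $P = \bigcap_\p P_\p$, and looking at coefficients we get
\begin{equation}\label{EqIntersection}
S_P = \bigcap_\p S_{P_\p}.
\end{equation}

The image of $Z$ in $\Spec(P)$ is closed of codimension at least $2$, so it contains no such $\p$. Hence $e$ defines an idempotent of $(S/tS)_\p = S_{P_\p}/tS_{P_\p}$. Since $S_{P_\p}$ is $t$-adically complete, this idempotent has a unique idempotent lift $e_\p \in S_{P_\p}$. Uniqueness in $S_{\Quot(P)}$ shows that $e_\p = e_{(0)}$ for all $\p$, so $e_{(0)} \in S_P$ by (\ref{EqIntersection}). Its class in $S_P/tS_P = S/tS$ is an idempotent on $\Var(t)$. Every component of $\Var(t)$ has dimension $d$ and thus dominates $\Spec(P)$. So this idempotent agrees with $e$ at all generic points of $\Var(t)$, and hence on $\Var(t) \setminus Z$.
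\end{proof}

Any number of equations can be reduced to one in a single step.

\begin{prop}\label{PropExtension}
Let $W$ be a normal or Cohen-Macaulay affine variety of pure dimension $d$, and let $V = \Var(g_1 \upto g_r) \subseteq W$. If $Z \subseteq V$ is closed with $\dim Z \leq d-r-2$, then every idempotent $e$ on $V \setminus Z$ extends to an idempotent on $V$.
\end{prop}

\begin{proof}
Put $R := K[W]$, and let $S$ be the integral closure of
\[ S_0 := R[t,\, g_1/t \upto g_r/t] \]
in the Laurent polynomial ring $R[t^{\pm 1}] = S_0[1/t]$. By finiteness of normalization, $S$ is finite over $S_0$. So $S = K[W']$ for an affine variety $W'$. The open subset where $t \neq 0$ is dense and equals $W \times (K \setminus \{0\})$. Hence $W'$ has pure dimension $d+1$.

Hartogs' principle holds on $W'$. Indeed, let $s$ be regular outside a closed set of codimension at least $2$. The principle for $W \times (K \setminus \{0\})$ shows that $s \in R[t^{\pm 1}]$, and the principle for the normalization of $W'$ shows that $s$ is integral over $S$. So $s \in S$.

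Let $V' := \Var(t) \subseteq W'$. As $g_i = t \cdot (g_i/t)$, the projection to $W$ restricts to a morphism $\pi : V' \to V$. Together with the $r$ functions $g_i/t$ it gives a finite morphism $V' \to V \times K^r$. Therefore
\[ \dim \pi^{-1}(Z) \leq \dim Z + r \leq d-2, \]
and by Lemma~\ref{LemHypersurface} the idempotent $e \circ \pi$ extends to an idempotent $e'$ on $V'$.

It remains to find a section $\iota$ of $\pi$, for then $e' \circ \iota$ extends $e$. Evaluation at a point $v \in V$ is a homomorphism $R[t^{\pm 1}] \to K[t^{\pm 1}]$. It maps $S_0$ into $K[t]$, and hence also $S$, since $K[t]$ is integrally closed. Setting $t=0$ afterwards gives a point $\iota(v) \in V'$ above $v$. For $s \in S$ the function $s \circ \iota$ is the coefficient of $t^0$ in $s$, restricted to $V$. So $\iota$ is a morphism.
\end{proof}

\begin{thm}\label{ThmSmall}
Let $X$ be connected and either normal or Cohen-Macaulay, and let $G$ be generated by elements with a fixed point. If $\gammasep = n+k-1$ with $k \geq 1$, then $k$-reflections generate $G$.
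\end{thm}

\begin{proof}
Let $H$ be generated by the $k$-reflections. The variety $W = X \times X$ has pure dimension $2n$, and $\Varsep$ is the zero set of $r = n+k-1$ functions on it. By (\ref{EqDim}),
\[ \dim \widetilde Z_H \leq n-k-1 = 2n-r-2 . \]
Proposition~\ref{PropExtension} and Lemma~\ref{LemIdempotent} give $Z_H = \emptyset$, and so $H = G$.
\end{proof}

\section{Separating Algebras with Few Relations}\label{SecCI}

Suppose for the moment that $\characteristic(K) = p > 0$, and let $(R,\m)$ be the localization of a polynomial ring over $K$ at a prime of height $d$. Let $y_1 \upto y_d$ generate $\m$, and put $U := \Spec(R) \setminus \{\m\}$. For a module $N$ let
\[ \Cech(N) : \quad \bigoplus_i N_{y_i} \to \bigoplus_{i<j} N_{y_iy_j} \to \cdots \]
be the \v{C}ech complex, starting in degree $0$. For a complex $N$ we take the total complex. We will use two standard tools.

\emph{Local duality} \cite[V, 6.2]{RD}. If $N$ is a bounded complex of finite $R$-modules, then $H^i_\m(N)$ is the Matlis dual of $\Ext_R^{d-i}(N,R)$.

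\emph{The Frobenius functor} \cite{PS}. Let $\Phi$ be base change along the Frobenius map $R \to R$. This map is finite and free, so $\Phi$ is exact and commutes with inverse limits and with $\Cech$. For an ideal $I$ we have $\Phi(R/I) = R/I^{[p]}$, where $I^{[p]}$ is generated by the $p$-th powers of the elements of $I$. Taking $I=\m$ shows that $\Phi$ multiplies lengths by $p^d$.

\begin{lem}\label{LemFrobenius}
Let $I = (g_1 \upto g_r) \subseteq \m$ with $r \leq d-3$, and let $E$ be a finite $R/I$-algebra that is \'etale over $R/I$ on $U$. Then there is an $R$-submodule $M \subseteq \Gamma(U,E)$ that agrees with $E$ on $U$ and is generated by the $p$-th powers of its own elements.
\end{lem}

\begin{proof}
Let $\varphi : \Phi(E) \to E$ be the map $a \otimes b \mapsto ab^p$. On $U$ it induces an isomorphism $\Phi(E)/I\Phi(E) \cong E$, because the relative Frobenius of an \'etale algebra is an isomorphism. Put $E_j := \Phi^j(E)$. On $U$ the module $E_j$ is locally free over $R/I^{[p^j]}$, and $\Phi^j(\varphi)$ identifies $E_{j+1}/I^{[p^j]}E_{j+1}$ with $E_j$. Define
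\[ D := \varprojlim_j \Cech(E_j). \]
The limit of such a compatible system of finite projective modules is finite projective over the limit ring and reduces to the given modules \cite[Tag 0D4B]{Stacks}. Here the limit rings are $I$-adic completions of localizations of $R$. So $D$ is a bounded complex of flat $R$-modules with $D/I^{[p^j]}D = \Cech(E_j)$. Shifting the index $j$ gives $\Phi(D) = D$.

For a tuple $a = (a_1 \upto a_r)$ of positive integers, let $L_a$ be the Koszul complex of $g_1^{a_1} \upto g_r^{a_r}$, placed in degrees $-r \upto 0$, and put
\[ T^i_a := H^i(L_a \otimes_R D). \]
Write $\one = (1 \upto 1)$ and $\mathbf p = (p \upto p)$. As $\Phi(L_\one) = L_{\mathbf p}$, we have
\begin{equation}\label{EqFrobenius}
T^i_{\mathbf p} = \Phi(T^i_\one).
\end{equation}
The augmentation $L_a \to R/I$ induces a map $T^0_a \to H^0(D/ID) = \Gamma(U,E)$. Let $M$ be the image of $T^0_\one$.

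\smallskip
\emph{Step 1: $T^1_\one$ has finite length, and $M$ agrees with $E$ on $U$.}
For $c > r$ let $L' \subseteq L_\one$ be the subcomplex with $I^{c-i}L_\one^{-i}$ in degree $-i$. It is the part of degree $c$ in the Koszul complex of the Rees algebra $\bigoplus_\nu I^\nu$ on its generators $g_1 \upto g_r$ of degree one. The homology of that Koszul complex is finitely generated and killed by these generators, so $L'$ is exact for large $c$. Fix such a $c$. Then $L_\one \to \bar L := L_\one/L'$ is a quasi-isomorphism, and $I^c$ kills $\bar L$.

Choose $j$ with $I^{[p^j]} \subseteq I^c$ and put $N := \bar L \otimes_R E_j$. This is a bounded complex of finite modules in degrees $\leq 0$. Since $D$ is flat, $L_\one \otimes_R D$ is quasi-isomorphic to $\bar L \otimes_R D = \Cech(N)$. Hence
\[ T^1_\one = H^1(\Cech(N)) = H^2_\m(N). \]
Locally on $U$ the complex $N$ is a direct sum of copies of $\bar L$, and so it is quasi-isomorphic to a complex of free modules in degrees $-r \upto 0$. As $d-2>r$, the finite module $\Ext^{d-2}_R(N,R)$ vanishes on $U$. It therefore has finite length, and by local duality so does $T^1_\one$. Finally, $N \to \Cech(N)$ is a quasi-isomorphism on $U$. So on $U$ we have $T^0_\one = H^0(N) = E_j/IE_j = E$.

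\smallskip
\emph{Step 2: All $T^1_a$ vanish.}
For $u,v \in R$, the Koszul complexes on the single elements $v$, $uv$ and $u$ form an exact triangle, whose second map is the identity in degree $0$. Suppose that $a'$ and $a''$ arise from $a$ by splitting one entry as $a_i = a_i'+a_i''$ and keeping the others. Tensoring the triangle with the remaining Koszul factors and with $D$ gives an exact sequence
\begin{equation}\label{EqSequence}
T^0_a \to T^0_{a''} \to T^1_{a'} \to T^1_a \to T^1_{a''},
\end{equation}
whose first map is compatible with the maps to $\Gamma(U,E)$. Put $\lambda := \length T^1_\one$. By induction, $\length T^1_a \leq a_1 \cdots a_r \lambda$. Together with (\ref{EqFrobenius}) this yields
\[ p^d \lambda = \length T^1_{\mathbf p} \leq p^r \lambda . \]
So $\lambda = 0$, and $T^1_a = 0$ for every $a$.

\smallskip
\emph{Step 3: $M$ is generated by the $p$-th powers of its elements.}
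By Step 2 the first map in (\ref{EqSequence}) is always surjective. So every $T^0_a$ has image $M$ in $\Gamma(U,E)$. On the other hand, the map from $T^0_{\mathbf p}$ is induced by
\[ \Phi(L_\one \otimes_R D) = L_{\mathbf p} \otimes_R D \longrightarrow D/I^{[p]}D = \Phi(\Cech(E)) \xrightarrow{\ \varphi\ } \Cech(E), \]
where the first arrow is $\Phi$ applied to $L_\one \otimes_R D \to \Cech(E)$. By (\ref{EqFrobenius}) and the definition of $\varphi$, the image of $T^0_{\mathbf p}$ is generated by the $b^p$ with $b \in M$.
\end{proof}

We return to the action of $G$ on $X$, with $K$ of any characteristic.

\begin{prop}\label{PropRelations}
Let $X$ be normal and connected, and let $H$ be a normal subgroup of $G$. Let $A \cong K[x_1 \upto x_m]/(g_1 \upto g_r)$ be a separating algebra over which $K[X]^G$ is finite. If $\dim Z_H \leq m-r-3$, then $Z_H = \emptyset$.
\end{prop}

\begin{proof}
Suppose that $Z_H \neq \emptyset$. Since $n \geq m-r$, this set has codimension at least $3$ in $X$.

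First let $\characteristic(K) = p > 0$. Put $B := K[X]^H$ and $C := K[X]^G$. The group $G/H$ acts freely on the non-empty variety $(X \setminus Z_H)/H$. So $B$ is \'etale over $C$ outside the image of $Z_H$ \cite[V, 2.4]{SGA1}. The morphism $\Spec(C) \to \Spec(A)$ is finite and bijective on $K$-points. Such a morphism is a finite universal homeomorphism, so there is a power $q$ of $p$ with $c^q \in A$ for all $c \in C$ \cite[Proposition 6.6]{Kollar}. We form
\[ E := A \otimes_C B \quad \text{along the map } C \to A,\ c \mapsto c^q. \]
This is a finite $A$-algebra, \'etale outside the image of $Z_H$. It comes with the $A$-algebra homomorphism $\mu : E \to B$, $a \otimes b \mapsto ab^q$.

Choose a component $Z_0$ of $Z_H$ of largest dimension, and $\sigma \notin H$ fixing $Z_0$ pointwise. Let $\PP \subseteq K[x_1 \upto x_m]$ be the prime of the image of $Z_0$, and let $R$ be the localization at $\PP$. Then $d = \dim R = m - \dim Z_0 \geq r+3$, and $U$ does not meet the image of $Z_H$. So Lemma~\ref{LemFrobenius} applies to $E_\PP$ and provides a module $M$. As $B$ is normal and $Z_0$ has codimension at least $3$, Hartogs' principle gives $\Gamma(U,B_\PP) = B_\PP$. Thus $\mu$ maps $M$ onto a submodule $M' \subseteq B_\PP$, which is again generated by the $p$-th powers of its elements.

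Let $J$ be the ideal of $B_\PP$ generated by all $\sigma b - b$ with $b \in M'$. It is a proper ideal, because $\sigma$ fixes $Z_0$ pointwise. Since $\sigma$ is $R$-linear and $\sigma(b^p) - b^p = (\sigma b - b)^p$, we have $J \subseteq J^p$. In a Noetherian domain this forces $J=0$. So $\sigma$ fixes every element of $M'$.

As $M$ agrees with $E_\PP$ on $U$, for each $b \in B$ there is a non-zero $a \in A$ with $ab^q \in M'$. Hence $\sigma$ fixes $b^q$, and therefore $b$. So $\sigma$ acts trivially on $X/H$. This contradicts the freeness of the action of $G/H$ on $(X \setminus Z_H)/H$.

Now let $\characteristic(K) = 0$, and write $f_i \in K[X]^G$ for the image of $x_i$. The variety $X$, the action, the $f_i$ and the $g_i$ are all defined over a finitely generated subring $\Lambda \subseteq K$. Being a counterexample amounts to the following conditions:
\begin{enumerate}
\item[(i)] $X$ is integral and normal;
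\item[(ii)] $K[x_1 \upto x_m]/(g_1 \upto g_r) \to K[X]$ is finite and injective;
\item[(iii)] the zero set of the $\delta f_i$ is the union of the graphs of the $\sigma \in G$;
\item[(iv)] $0 \leq \dim Z_H \leq m-r-3$.
\end{enumerate}
After inverting one non-zero element of $\Lambda$, they hold on every geometric fiber over $\Spec(\Lambda)$. For (ii) this follows from generic freeness, applied to the cokernel. For the others it is the constructibility of these properties \cite[9.2, 9.5, 9.7, 9.9]{EGA}. A maximal ideal of $\Lambda$ has a finite residue field, so we obtain a counterexample in positive characteristic. This has been excluded.
\end{proof}

\begin{thm}\label{ThmCI}
Let $X$ be normal and connected, and let $G$ be generated by elements with a fixed point. Let $A \subseteq K[X]^G$ be a finitely generated separating algebra over which $K[X]^G$ is finite, and put $l = \cid(A)$.
\begin{enumerate}
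\item[(a)] The $(l+2)$-reflections generate $G$.
\item[(b)] If $A$ is a complete intersection in codimension $l+2$, then the $2$-reflections generate $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a presentation of $A$ with $m$ generators and $r = m-n+l$ relations. By Proposition~\ref{PropRelations}, every normal subgroup $H$ satisfies
\begin{equation}\label{EqAlternative}
Z_H = \emptyset \quad \text{or} \quad \dim Z_H \geq n-l-2 .
\end{equation}
Part (a) follows from this and (\ref{EqDim}).

For (b), let $H$ be generated by the $2$-reflections, and suppose that $Z_H \neq \emptyset$. By (\ref{EqAlternative}), the image of $Z_H$ in $\Spec(A)$ contains a prime $\p$ of height at most $l+2$. Then $A_\p$ is a complete intersection, so near $\p$ the ideal of relations is generated by $m-n$ elements \cite[Theorem 21.2]{Matsumura}. Hence for some $h \in A \setminus \p$ the algebra $A[1/h]$ has a presentation with $m+1$ generators and $m-n+1$ relations. It is a separating algebra for the open subvariety $X_h$ where $h \neq 0$, and $K[X_h]^G$ is finite over it. The set $Z_H \cap X_h$ is non-empty, and by (\ref{EqDim}) its dimension is at most
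\[ n-3 = (m+1)-(m-n+1)-3 . \]
This contradicts Proposition~\ref{PropRelations} for $X_h$. So $Z_H = \emptyset$ and $H=G$.
\end{proof}

A familiar example (compare \cite[Section 5]{DJ}) shows that the dimension bounds in the two propositions cannot be relaxed.

\begin{example}
Let $\characteristic(K) \neq 2$, and let $G = \{\pm 1\}$ act on $X = K^n$ by scalars, with $n \geq 2$. For the trivial subgroup $H$ we have $Z_H = \{0\}$. A polynomial $x_1 + x_2 s + \cdots + x_n s^{n-1}$ is determined up to sign by its square, so the $r = 2n-1$ coefficients of the square are separating. The idempotent (\ref{EqIdempotent}) does not extend across $\widetilde Z_H$, which has dimension $0 = 2n-r-1$. So Proposition~\ref{PropExtension} is sharp. For $n=2$ the invariant ring has three generators and one relation, and $\dim Z_H = 3-1-2$. So Proposition~\ref{PropRelations} is sharp as well.\hfill$\triangleleft$
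\end{example}

\end{document}
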